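\documentclass[12pt]{amsart}

\usepackage{amsthm}
\usepackage{amsmath, amssymb}
\swapnumbers

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\begin{document}

\title{Finite symmetry groups of Heegaard splittings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Johnson and Rubinstein showed that a finite group of mapping classes of a Heegaard splitting is the deck group of a branched cover that respects the splitting. Their proof rests on the Nielsen realization theorem and the equivariant disk theorem. We give a short proof in which a single outermost arc argument replaces both.
\end{abstract}

\maketitle

Let $(\Sigma, H^-, H^+)$ be a Heegaard splitting of a closed, oriented 3-manifold $M$. Its \textit{mapping class group} $Mod(M,\Sigma)$ consists of the orientation preserving homeomorphisms of $M$ that preserve each handlebody, up to isotopy through such maps.

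Regular branched covers are a source of finite subgroups of $Mod(M,\Sigma)$: when $\Sigma$ is the preimage of a Heegaard surface in the base, the deck group acts on the splitting. The main theorem of Johnson and Rubinstein on periodic automorphisms~\cite[Theorem 1]{JR} says that there is no other source.

To state it, let $(R, W^-, W^+)$ be a Heegaard splitting of a manifold $N$, and let $B \subset N$ be a graph transverse to $R$. We say that $B$ is in \textit{bridge position} if each graph $B^\pm = B \cap W^\pm$ is parallel into $R$. This means that $B^\pm \times [0,1]$, with each interval over $B \cap R$ collapsed to a point, embeds in $W^\pm$ so that level $0$ is $B^\pm$ and level $1$ is the intersection with $R$.

\begin{Thm}
\label{mainthm}
For every finite subgroup $G$ of $Mod(M,\Sigma)$ there is a finite, regular, possibly branched cover $M \rightarrow N$ whose deck group preserves $H^-$ and $H^+$ and maps isomorphically onto $G$. The splitting $(\Sigma, H^-, H^+)$ is the preimage of a Heegaard splitting $(R, W^-, W^+)$ of $N$, and the branch set is in bridge position with respect to $R$.
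\end{Thm}

One phrase in~\cite{JR} needs correcting. The definition of bridge position given there describes the components of $B^\pm$ as arcs or trees, while the proof given there produces graphs. Cycles have to be allowed: in Section~\ref{cyclesect} we show that the theorem is false without them. Otherwise the statement is unchanged, and there is no restriction on $M$, on $G$ or on the splitting. (The separate classification of reducible automorphisms in~\cite{JR} is not considered here.)

Our proof comes from one observation. Weigh each meridian of a handlebody by the total hyperbolic length of its images under $G$, and discard those that are homologous to sums of lighter meridians. The ones that remain are pairwise disjoint and cut the boundary into planar pieces. We prove this in Section~\ref{disksect}. In Section~\ref{periodicsect} we apply it to $H^-$, and then to the product of the planar pieces with an interval. This divides $\Sigma$ into polygons and annuli on which $G$ visibly acts, and the action extends to $M$ by coning.

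\section{The mapping class group}
\label{mcgsect}

The proof in~\cite{JR} has three steps. Kerckhoff's solution of the Nielsen realization problem~\cite{Ker}, which uses convexity along earthquake paths, makes $G$ act on $\Sigma$. The equivariant disk theorem of Meeks and Yau~\cite{MY}, which uses minimal surfaces, supplies invariant disks. The action is then coned over the disks and the complementary balls. We keep the third step, adding the details about the quotient, and replace the first two.

Realization of finite groups on a handlebody is due to Zimmermann~\cite{Zim}, and the quotients were studied by McCullough, Miller and Zimmermann~\cite{MMZ}. Edmonds~\cite{Ed} gave a topological proof of the equivariant Dehn lemma, for a group that already acts on the manifold. More recently, Ishibashi~\cite{Ish} proved realization for punctured surfaces by a convexity argument, and Bregman and Tshishiku~\cite{BT} found invariant sphere systems for finite groups of mapping classes of 3-manifolds.

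The closest earlier work is that of Hensel, Osajda and Przytycki~\cite{HOP}, who gave an elementary proof of realization for handlebodies. The conclusions of Lemmas~\ref{disklem} and~\ref{realizelem} below are known from their paper, and so is the plan of finding invariant disks and then invariant arcs. They prove that suitable finite subgraphs of the arc graph and the disk graph are dismantlable, apply Polat's fixed clique theorem, and enlarge the cliques by induction until they fill. Here the whole disk system is written down at once, with no fixed point theorem, and the arc system is a special case of it.

Several other ideas are borrowed. Summing lengths over an orbit is the starting point of~\cite{Ker}. Surgery on shortest loops goes back at least to Maskit's planarity theorem~\cite{Mas}. The rule for selecting meridians is modeled on the thin cuts of Dicks and Dunwoody~\cite[Chapter II]{DD}. The correspondence between arcs in a surface and vertical disks in its product with an interval is standard.

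A \textit{meridian} of a handlebody $H$ is an essential simple loop in $\partial H$ that bounds an embedded disk in $H$. Disjoint meridians bound disjoint disks, by an innermost loop argument. If the complement of the meridians is planar then the disks cut $H$ into balls, because $H$ is irreducible. Straightening such disks and applying the Alexander trick gives the classical fact that a homeomorphism of $H$ is determined up to isotopy by its restriction to $\partial H$. In particular, restriction embeds $Mod(M,\Sigma)$ in the mapping class group $Mod(\Sigma)$.

Beyond this, the proof uses uniformization and the following textbook facts about orientable surfaces; see~\cite[Chapter 1]{Bus} and~\cite[Chapters 1--3]{FM}. Isotopies may move the boundary unless we say otherwise.

\begin{enumerate}
\item[(A)] In a closed hyperbolic surface, an essential simple loop is isotopic to a unique geodesic, which is shorter than any homotopic loop with a corner. Distinct simple closed geodesics are transverse and form no bigons. Only finitely many have length below a given bound. In a compact hyperbolic surface with geodesic boundary, an isotopy class of essential oriented arcs contains exactly one geodesic perpendicular to the boundary.

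\item[(B)] A pair of essential, non-isotopic simple loops that are transverse and form no bigons is determined up to ambient isotopy by the isotopy classes of its members. So is a system of disjoint, essential, pairwise non-isotopic loops or arcs.

\item[(C)] Let $L$ be such a system of loops in a closed surface $\Sigma$ of genus at least two, and let $P$ be the complement of an open regular neighborhood of $L$. Restriction to $P$ is a well-defined homomorphism from the stabilizer of $L$ in $Mod(\Sigma)$ to $Mod(P)$. The Dehn twists along $L$ form a basis of a free abelian subgroup of $Mod(\Sigma)$.

\item[(D)] Relative to the boundary, the mapping class group of a disk is trivial and that of an annulus is generated by the Dehn twist.
\end{enumerate}

\section{Invariant disks}
\label{disksect}

The group in the next lemma consists only of isotopy classes, so it is not assumed to preserve the metric.

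\begin{Lem}
\label{disklem}
Let $H$ be a finite disjoint union of handlebodies of genus at least two, and fix any hyperbolic metric on $\partial H$. Let $G$ be a finite group of mapping classes of $\partial H$, possibly orientation reversing, each of which extends to $H$. Then there is a finite set $L$ of disjoint geodesic meridians with planar complement whose isotopy classes are permuted by $G$.
\end{Lem}

\begin{proof}
Write $\ell(c)$ for the length of the geodesic isotopic to $c$, and define the \textit{weight} of a meridian by
\[
w(c) = \sum_{g \in G} \ell(g(c)).
\]
Call a meridian \textit{thin} if its class in $H_1(\partial H; \mathbf{Z}/2)$ is not in the span of the meridians of strictly smaller weight. Let $L$ be the set of thin geodesic meridians. Weight is invariant under $G$, so $G$ permutes the isotopy classes in $L$. Since $w \geq \ell$, only finitely many classes have weight below a given bound. By induction on weight, every meridian is in the span of $L$.

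Suppose that two distinct loops $a, b \in L$ intersect. By (A) and (B), each $g \in G$ has a representative $f_g$ that takes both $a$ and $b$ to geodesics. For a subarc $s$ of $a$ or of $b$, put
\[
|s| = \sum_{g \in G} \mathrm{length}(f_g(s)).
\]
Choose transverse disks $D_a$, $D_b$ bounded by $a$, $b$, and remove their loops of intersection by innermost loop surgery. The endpoints of each arc of $D_a \cap D_b$ divide $a$ into two subarcs and $b$ into two subarcs. Among all the subarcs that arise in this way, on either loop, choose $s$ with $|s|$ least. By symmetry we may assume $s \subset b$. Let $\alpha$ be the arc of $D_a \cap D_b$ that cuts it off.

The subdisk $\Delta \subset D_b$ bounded by $s \cup \alpha$ meets $D_a$ only in $\alpha$, since any other arc of intersection in $\Delta$ would cut off a proper subarc of $s$. The arc $\alpha$ divides $D_a$ into two disks, which meet $a$ in subarcs $a_1$ and $a_2$. Attaching $\Delta$ to each of them gives embedded disks bounded by $c_1 = a_1 \cup s$ and $c_2 = a_2 \cup s$. These loops are essential because $a$ and $b$ form no bigons, so they are meridians. Each $f_g(c_1)$ has corners and $|s| \leq |a_2|$, so
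\[
w(c_1) < |a_1| + |s| \leq |a_1| + |a_2| = w(a).
\]
Likewise $w(c_2) < w(a)$. But $[a] = [c_1] + [c_2]$, so $a$ is not thin. This contradiction shows that the loops of $L$ are disjoint, and hence finite in number.

Let $n$ be the total genus of $\partial H$. There are $n$ homologically independent meridians, so $L$ contains $n$ independent loops. Cutting along these disconnects no component of $\partial H$ and lowers the total genus by $n$. Thus the complement of $L$ is planar.
\end{proof}

\section{Periodic automorphisms}
\label{periodicsect}

We first make $G$ act on the surface, and then extend the action across the handlebodies.

\begin{Lem}
\label{realizelem}
Let $\Sigma$ bound a handlebody $H$ of genus at least two, and let $G \subset Mod(\Sigma)$ be a finite group of orientation preserving classes that extend to $H$. Then some hyperbolic metric on $\Sigma$ has a group of isometries that maps isomorphically onto $G$.
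\end{Lem}

\begin{proof}
Take $L$ from Lemma~\ref{disklem}, and let $P$ be the complement of disjoint open annuli around its loops. Every component of $P$ has negative Euler characteristic, so $P$ has a hyperbolic metric with geodesic boundary. By (B) and (C), restriction defines a homomorphism $G \rightarrow Mod(P)$.

\medskip
\noindent\textit{Cutting $P$ into polygons.}
Let $V$ be $P \times [-1,1]$ with each interval over $\partial P$ collapsed to a point. This is a union of handlebodies of genus at least two. Its boundary is the double of $P$, which we give the doubled metric. The reflection $r$ of the interval factor is an isometry of $\partial V$ with fixed set $\partial P$. The doubles of the elements of $G$ extend to $V$ and commute with $r$, so together with $r$ they generate a finite group of mapping classes. Apply Lemma~\ref{disklem} to this group to obtain geodesic meridians $L'$ of $V$.

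The isometry $r$ permutes the loops of $L'$. Each copy of $P$ is $\pi_1$-injective in $V$, so every $c \in L'$ crosses $\partial P$. Then $c$ meets $r(c)$, so $c = r(c)$. Thus $r$ acts on the circle $c$ as a reflection, and $c$ is the double of a geodesic arc perpendicular to $\partial P$. Let $A$ be the set of these arcs. If $\alpha \in A$ and $g \in G$, then the perpendicular geodesic isotopic to $g(\alpha)$ doubles to a closed geodesic, which must belong to $L'$. Hence $G$ permutes the isotopy classes of $A$. The vertical disks over $A$ cut $V$ into balls, so $A$ cuts $P$ into disks. These are right-angled polygons, with sides alternately in $A$ and in $\partial P$.

\medskip
\noindent\textit{Choosing representatives.}
Change the metric on $P$ so that each polygon is a regular Euclidean polygon with unit sides. Identify each annulus with $(\mathbf{R}/\mathbf{Z}) \times [0,1]$ so that, on each boundary loop, the first coordinate is proportional to arclength. Let $\Gamma$ be the group of orientation preserving homeomorphisms of $\Sigma$ that take polygons to polygons by isometries and annuli to annuli by affine maps.

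Every $g \in G$ is represented in $\Gamma$. Indeed, by (B) it has a representative that preserves $P$ and $A$. Isotope this map to be isometric on each edge of $A \cup \partial P$ and then, by (D), on each polygon. On the boundary of each annulus it now agrees with a map of the form
\[
(x,t) \mapsto (x + u + vt,\ t) \qquad \text{or} \qquad (x,t) \mapsto (-x + u + vt,\ 1-t).
\]
Adding $1$ to $v$ changes such a map by a Dehn twist. So by (D), an isotopy relative to the boundary makes our representative affine on each annulus.

The map $\Gamma \rightarrow Mod(\Sigma)$ is also injective. Suppose $f \in \Gamma$ is isotopic to the identity. By (C), so is its restriction to $P$. By (A), the oriented arcs of $A$ lie in distinct isotopy classes, so $f$ fixes each of them pointwise. As $f$ preserves orientation, it preserves both sides of each arc, and is therefore the identity on every polygon. On each annulus it is then $(x,t) \mapsto (x + vt, t)$ for an integer $v$. So $f$ is a product of powers of the Dehn twists along $L$, and (C) forces every $v$ to be zero.

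The preimage of $G$ in $\Gamma$ is thus a group of piecewise linear homeomorphisms that maps isomorphically onto $G$. Being finite, it preserves a triangulation of $\Sigma$. Making the triangles equilateral gives an invariant conformal structure, and uniformization gives an invariant hyperbolic metric.
\end{proof}

\begin{Lem}
\label{conelem}
Let $\Sigma$ be a hyperbolic or flat surface bounding a handlebody $H$. Let $G'$ be a finite group of orientation preserving isometries of $\Sigma$ that permutes a set $L$ of disjoint geodesic meridians with planar complement. Then the action extends to $H$ so that $W = H/G'$ is a handlebody with boundary $R = \Sigma/G'$, and $H \rightarrow W$ is a cover whose branch set is a (possibly empty) graph parallel into $R$.
\end{Lem}

\begin{proof}
Replace each loop of $L$ by the two boundary loops of its $\epsilon$-neighborhood, for a small fixed $\epsilon$. Each new loop has one of these neighborhoods on exactly one side, so no element of $G'$ exchanges its sides. Its stabilizer therefore acts on it freely, by rotations. The new loops bound disjoint disks that cut $H$ into balls. Identify each disk and each ball with the cone on its boundary. Extend the action by coning, first over the disks and then over the balls.

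The stabilizer of a ball acts on its boundary sphere preserving orientation, and non-trivial elements act as rotations near their fixed points. The quotient of the sphere is thus a closed orientable surface with a branched cover by a sphere, so it is a sphere $S$. The quotient of the ball is the cone on $S$, which is a ball, and its branch set is the cone on the branch points of $S$. The cutting disks project to disjoint disks in these spheres, each branched at most at its center. Hence $W$ is a connected, orientable manifold made from balls by gluing disjoint boundary disks in pairs. That is, $W$ is a handlebody, and its boundary is $R$.

It remains to push the branch set into $R$. Choose a radius in each gluing disk whose center is a branch point. Consider one of the balls of $W$, with apex $o$ and boundary $S$, and suppose $S$ has branch points $p_1, \dots, p_k$. Each $p_i$ lies in $R$ or is the center of a gluing disk. Choose an unbranched point $y \in S$ outside the gluing disks. Join $y$ to the $p_i$ by arcs in $S$ that are disjoint except at $y$ and meet the gluing disks only in the chosen radii.

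The cone from $o$ on the $i$th arc is a disk, which we parametrize as the product of the branch edge $op_i$ with $[0,1]$. Level $0$ is $op_i$ and level $1$ is the part of the arc in $R$. The interval over $o$ is the segment $oy$. The interval over $p_i$ is the chosen radius, or is collapsed if $p_i \in R$. These products fit together along the segments $oy$ and the radii, and their union is the required parallelism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Regard $G$ as a subgroup of $Mod(\Sigma)$. If $\Sigma$ is a sphere then $G$ is trivial and we take $N = M$.

If $\Sigma$ has genus at least two, Lemma~\ref{realizelem} realizes $G$ as a group $G'$ of hyperbolic isometries. Using this metric, Lemma~\ref{disklem} gives geodesic meridians $L^-$ for $H^-$ and $L^+$ for $H^+$. Isometries take geodesics to geodesics, so $G'$ permutes the loops of each set.

If $\Sigma$ is a torus, each element of $G$ is a finite order matrix in $SL_2(\mathbf{Z})$ that preserves the meridian of $H^-$ up to sign. Hence $G \subset \{\pm I\}$. Let $G'$ be the corresponding group of linear isometries of $\mathbf{R}^2/\mathbf{Z}^2$, and let $L^\pm$ be the straight meridian of $H^\pm$ through the origin.

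In both cases Lemma~\ref{conelem} extends $G'$ over $H^-$ and $H^+$, and so over $M$. The extended group maps isomorphically onto $G$, because elements of $Mod(M,\Sigma)$ are determined by their restrictions to $\Sigma$. The quotient $N = M/G'$ is the union of the handlebodies $W^\pm = H^\pm/G'$ along their common boundary $R = \Sigma/G'$. By the same lemma, $M \rightarrow N$ is a cover with deck group $G'$ whose branch set is in bridge position.
\end{proof}

\section{Cycles in the branch set}
\label{cyclesect}

Finally, we justify the wording of the definition of bridge position.

\begin{Prop}
There is a genus five Heegaard splitting of $S^3$ and a subgroup $G \subset Mod(S^3,\Sigma)$ of order four such that, for every cover respecting the splitting whose deck group induces $G$, some component of $B^-$ or $B^+$ contains a cycle.
\end{Prop}

\begin{proof}
The half turns about the coordinate axes generate an action of $\mathbf{Z}/2 \times \mathbf{Z}/2$ on $S^3 = \mathbf{R}^3 \cup \{\infty\}$. Let $H^-$ be an invariant regular neighborhood of the union of the axes and $\infty$. The closure of its complement is the product of a six-holed sphere with an interval, so $\Sigma = \partial H^-$ is a Heegaard surface of genus five. The action on $\Sigma$ is free, so each half turn has Lefschetz number $0$ on $\Sigma$, while the identity has Lefschetz number $-8$. The group therefore injects into $Mod(S^3,\Sigma)$. Let $G$ be its image.

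Consider any cover as in the statement. A non-trivial deck transformation is a rotation near each of its fixed points in $\Sigma$, so its Lefschetz number on $\Sigma$ counts those points. That number is not $-8$, so the deck group is isomorphic to $G$. The number is then $0$, so the action on $\Sigma$ is free and the branch set $B$ misses $R$.

On the other hand, $\mathbf{Z}/2 \times \mathbf{Z}/2$ cannot act freely on a sphere~\cite[Theorem III.8.1]{Bre}, so $B$ is non-empty. It has no isolated points or free ends, because a non-trivial connected cover of a 2-sphere has at least two branch points. Thus every component of $B$ contains a cycle and lies in the interior of one handlebody.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bre}
G.~E. Bredon, \emph{Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem{BT}
C.~Bregman and B.~Tshishiku, \emph{Sphere decomposition for finite subgroups of 3-manifold mapping class groups}, preprint (2026), arXiv:2610.31798.

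\bibitem{Bus}
P.~Buser, \emph{Geometry and spectra of compact Riemann surfaces}, Birkh\"auser, 1992.

\bibitem{DD}
W.~Dicks and M.~J. Dunwoody, \emph{Groups acting on graphs}, Cambridge University Press, 1989.

\bibitem{Ed}
A.~L. Edmonds, \emph{A topological proof of the equivariant Dehn lemma}, Trans. Amer. Math. Soc. \textbf{297} (1986), 605--615.

\bibitem{FM}
B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem{HOP}
S.~Hensel, D.~Osajda and P.~Przytycki, \emph{Realisation and dismantlability}, Geom. Topol. \textbf{18} (2014), 2079--2126, arXiv:1205.0513.

\bibitem{Ish}
T.~Ishibashi, \emph{Fixed point theorem for cluster modular groups}, preprint (2026), arXiv:2603.14338.

\bibitem{JR}
J.~Johnson and H.~Rubinstein, \emph{Mapping class groups of Heegaard splittings}, arXiv:math/0701119.

\bibitem{Ker}
S.~P. Kerckhoff, \emph{The Nielsen realization problem}, Ann. of Math. (2) \textbf{117} (1983), 235--265.

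\bibitem{Mas}
B.~Maskit, \emph{A theorem on planar covering surfaces with applications to 3-manifolds}, Ann. of Math. (2) \textbf{81} (1965), 341--355.

\bibitem{MMZ}
D.~McCullough, A.~Miller and B.~Zimmermann, \emph{Group actions on handlebodies}, Proc. London Math. Soc. (3) \textbf{59} (1989), 373--416.

\bibitem{MY}
W.~H. Meeks, III and S.-T. Yau, \emph{The equivariant Dehn's lemma and loop theorem}, Comment. Math. Helv. \textbf{56} (1981), 225--239.

\bibitem{Zim}
B.~Zimmermann, \emph{\"Uber Hom\"oomorphismen $n$-dimensionaler Henkelk\"orper und endliche Erweiterungen von Schottky-Gruppen}, Comment. Math. Helv. \textbf{56} (1981), 474--486.

\end{thebibliography}

\end{document}
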